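\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Embedded CMC surfaces: knottedness and monodromy]{Knotted CMC surfaces in the 3-sphere and CMC embeddings with the same monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two natural rigidity properties fail for compact embedded surfaces of constant mean curvature (CMC) in $S^3$. In every even genus $g\geq2$ there is a Riemann surface with two conformal CMC embeddings whose associated families of flat connections have the same monodromy and whose induced metrics differ. In particular, the hyperelliptic involution of an embedded CMC surface of genus $2$ need not be an isometry. We also construct embedded CMC surfaces of genus $11$ which are incompressible in one of the two domains they bound. Hence Lawson's unknottedness theorem does not extend from minimal to CMC surfaces.
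\end{abstract}

\maketitle

\section{Introduction}
A CMC surface in $S^3$ carries a family $\nabla^\lambda$, $\lambda\in\C^*$, of flat $\SL(2,\C)$-connections. For tori, the monodromy of this family leads to the spectral curve \cite{H,B}. Embedded CMC tori are rotational \cite{Br,AL}, and in particular unknotted. For genus $g\geq2$, Heller \cite{He4} proved that a deformation with constant monodromy and simple umbilics preserves the conformal type and the Hopf differential. In \cite{He3} he described the remaining ambiguity in terms of dressing. The embedded surfaces of higher genus studied by these methods in \cite{HHS,HHT} have the symmetries of Lawson's examples, and they bound a handlebody on each side.

This leaves two basic questions for the classification of embedded CMC surfaces. Is a CMC embedding of a given Riemann surface determined by its monodromy? Is every embedded CMC surface unknotted? For minimal surfaces, the second question has a positive answer by a theorem of Lawson \cite{L}. Yau's conjecture on the first eigenvalue would imply that two conformal minimal embeddings of the same Riemann surface always induce the same metric, by Montiel and Ros \cite{MR}.

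In this paper we answer both questions in the negative. Theorem \ref{Main} gives, in every even genus, two conformal CMC embeddings with the same mean curvature, Hopf differential and monodromy, and with different metrics. They are obtained from a Delaunay torus by attaching handles which run from a bulge to a waist. Theorem \ref{Knot} gives embedded CMC surfaces which follow a knotted geodesic graph and admit no compressing disc on their concave side. To our knowledge, these are the first examples of either kind.

The analytic tool is a connected sum construction, which we prove in the form needed here. Its method is that of Kapouleas \cite{K1,K2} and Mazzeo, Pacard and Pollack \cite{MPP}. The closest earlier work in $S^3$ is that of Butscher \cite{Bu}, who glued chains of spheres and attached them to homogeneous tori. Knotted surfaces with large symmetry groups were studied topologically in \cite{WWZZ}. What is new here are the configurations and their consequences. We do not settle the minimal case of the first question, nor whether surfaces with non-congruent embedded images can have the same monodromy.

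\section{The family of flat connections and the hyperelliptic involution}
We use the following description of CMC surfaces.

\begin{The}[\cite{H,B}]\label{family}
Consider a conformal metric and a holomorphic quadratic differential $Q$ on a Riemann surface $M$ which satisfy the Gauss--Codazzi equations for constant mean curvature $H$ in $S^3$. Let $S$ be a spin bundle. These data determine, by local formulas, a family of flat $\SL(2,\C)$-connections
\[\nabla^\lambda=\nabla+\lambda^{-1}\Phi-\lambda\Phi^*,\qquad\lambda\in\C^*,\]
on $S^*\oplus S$. If the data, including $S$, are induced by an immersion $f\colon M\to S^3$, then $\nabla^\lambda$ is trivial for two values $\lambda_1,\lambda_2\in S^1$.
\end{The}

The construction commutes with pull-back by local biholomorphisms. A change of $S$ multiplies the monodromy by a character with values $\pm1$ which is independent of $\lambda$. For a closed curve $c$ we write $\Tr_f^\lambda(c)$ for the trace of the monodromy along $c$ of the family associated to $f$.

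\begin{Pro}\label{hyper}
Let $f\colon M\to S^3$ be a compact embedded CMC surface with $H>0$. Suppose that a cyclic subgroup $\Z_m\subset\SO(4)$, possibly trivial, acts freely on it, and that $M'=M/\Z_m$ has genus $2$. Then the hyperelliptic involution $\sigma'$ of $M'$ lifts to a holomorphic involution $\sigma$ of $M$, and
\[\sigma^*Q=Q,\qquad \Tr^\lambda_{f\circ\sigma}(c)=\Tr^\lambda_f(c)\]
for all $\lambda\in\C^*$ and all closed curves $c$.
\end{Pro}
\begin{proof}
The group preserves the mean curvature vector and hence the orientation of $M$. So the metric and $Q$ descend to $M'$. As $\sigma'$ acts by $-1$ on $H_1(M',\Z)$, it preserves the kernel of $\pi_1(M')\to\Z_m$ and lifts to $M$. We choose a lift $\sigma$ with a fixed point, so that $\sigma^2=\mathrm{id}$. Every holomorphic quadratic differential in genus $2$ is invariant under $\sigma'$, which gives $\sigma^*Q=Q$.

Next we recall why $\sigma'$ preserves the character of every representation $\pi_1(M')\to\SL(2,\C)$. It preserves the unoriented free homotopy class of each simple closed curve \cite{HS}, and $\Tr a=\Tr a^{-1}$. A curve with a self-crossing can be written as $ab$, where $a$, $b$ and $ab^{-1}$ have representatives with fewer crossings. The claim follows by induction from $\Tr(ab)=\Tr a\Tr b-\Tr(ab^{-1})$.

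Choose a spin bundle on $M'$, and let $t^\lambda(c)$ be the trace of the resulting family along the projection of $c$. Then $t^\lambda(\sigma\circ c)=t^\lambda(c)$, and $\Tr^\lambda_f=\epsilon\, t^\lambda$ for a sign character $\epsilon$. At $\lambda_1$ we find $\epsilon=2/t^{\lambda_1}$, so $\epsilon$ is invariant under $\sigma$ as well. Therefore
$\Tr^\lambda_{f\circ\sigma}(c)=\Tr^\lambda_f(\sigma\circ c)=\Tr^\lambda_f(c)$.
\end{proof}

\section{Attaching strings of spheres}
Mean curvature is taken with respect to the inner unit normal $N$. The linearization of $2H$ under normal variations is $L=\Delta+|A|^2+2$, and elements of its kernel are called Jacobi fields. A ball of radius $\rho(H)=\arccot H$ has boundary of mean curvature $H$.

Let $G\subset\SO(4)$ be a finite group containing the half-turn $\iota$ about a great circle $C$. For $H$ near some $H_0>0$, let $B_H$ be a $G$-invariant compact smooth domain, possibly disconnected, whose boundary has constant mean curvature $H$. Let $\gamma_H\subset C$ be an arc of length $\ell(H)$ which meets $B_H$ exactly in its two endpoints. Both are to depend smoothly on $H$. By symmetry, $\gamma_H$ is orthogonal to $\partial B_H$. We make three assumptions.
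\begin{enumerate}[(a)]
\item For some $n\geq1$, the function $\ell(H)-2n\rho(H)$ has a simple zero at $H_0$. Thus $\gamma_{H_0}$ is covered by a row of $n$ balls $D_1,\dots,D_n$ of radius $\rho(H_0)$. We call the points $q_0,\dots,q_n$ which bound their diameters, and the $G$-images of these points, contact points.
\item The balls $gD_i$, for $g\in G/\langle\iota\rangle$ and $1\leq i\leq n$, are distinct. They and $B_{H_0}$ are pairwise disjoint, except that exactly two of these sets touch at each contact point. There the sum of the two second fundamental forms is positive definite.
\item Every $G$-invariant Jacobi field on $\partial B_{H_0}$ is the normal component of a Killing field of $S^3$.
\end{enumerate}
Let $\Sigma$ be the abstract disjoint union of $\partial B_{H_0}$ and the spheres $g\,\partial D_i$.

\begin{The}\label{Glue}
For all small $\tau>0$ there is a compact embedded $G$-invariant CMC surface $M_\tau$ which is isotopic to the surface obtained from $\Sigma$ by inserting a straight neck at each contact point. As $\tau\to0$, it converges smoothly to $\Sigma$ away from the contact points. Near a contact point it is a small perturbation of the neck \eqref{neck} below. In particular, $|A|\geq c/\tau$ on the waist of each neck, for some $c>0$.
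\end{The}

Throughout the proof, all objects are $G$-invariant and constants are independent of $\tau$.

\subsection{The approximate solution}
Orient $C$ from $q_0$ to $q_n$. We let $H$ vary, give the balls the radius $\rho(H)$, and let their centres and the points $q_j$ slide along $C$. To $q_j$ we assign a neck size $\tau_j=b_j\tau$, with $b_0=1$. Let $d_j^+$ and $d_j^-$ be the signed distances along $C$ from $q_j$ to the following and the preceding surface, positive if $q_j$ lies outside. The sum of all $d_j^\pm$ is $\ell(H)-2n\rho(H)$. By (a),
\[p=(d_0^\pm,\dots,d_n^\pm,\,b_1-b_0,\dots,b_n-b_{n-1})\in\R^{3n+2}\]
is therefore a local coordinate system for the parameters, centred at the given configuration. We restrict to
\[|p|\leq\eta:=\tau^{3/5}.\]

Take normal coordinates $(x,y)\in\R^2\times\R$ at $q_j$ in which $C$ is the $y$-axis, and put $r=|x|$. For a small fixed $r_0$, the two adjacent surfaces are graphs $\pm y=h^\pm(x)$ over $r\leq4r_0$. The functions $h^\pm$ are even, by the symmetry $\iota$. Omitting the index $j$, we have $h^\pm-d^\pm=O(r^2)$, and (b) gives
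\begin{equation}\label{sep}
(h^+-d^+)+(h^--d^-)\geq cr^2.
\end{equation}
Fix a smooth function $\kappa\colon\R\to[0,1]$ with $\kappa=1$ on $(-\infty,1]$ and $\kappa=0$ on $[2,\infty)$. Put $\chi=\kappa(r/r_0)$ and $a=\tau_j\arccosh(r/\tau_j)$. We replace the two graphs by
\begin{equation}\label{neck}
\pm y=h^\pm+\chi\,(a-d^\pm)-\kappa\big(r/(2\tau_j)\big)(h^\pm-d^\pm),\qquad r\geq\tau_j.
\end{equation}
For $r\leq2\tau_j$ this is a catenoid. We obtain a compact embedded surface $M^p$. Extend $r$ to a smooth bounded function on $M^p$ and on $\Sigma$ which is at least $2r_0$ away from these charts, and extend $\chi$ by zero.

We identify the region $\{r\geq\tau^{2/3}\}$ of $M^p$ with the corresponding region of $\Sigma$, smoothly in $p$ and preserving $x$. Formula \eqref{neck} gives two comparisons, in which lengths near a point are rescaled by $1/r$.
\begin{enumerate}[(i)]
\item On $\{r\leq r_0\}$, the surface $M^p$ and the ambient metric differ by $O(r)$ from the catenoid and the Euclidean metric, in every $C^k$-norm.
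\item On $\{r\geq\tau^{2/3}\}$, the coefficients of the operator $L$ of $M^p$ and of the operator $L_\Sigma$ of $\Sigma$ differ by $O(\tau/r+\eta)=O(\tau^{1/3})$, in every $C^k$-norm.
\end{enumerate}
Fix $0<\alpha<1$. For $k=0,2$ we use the norms
\[\|u\|_k=\sup_q\, r(q)^{1-k}\,\|u\|_{C^{k,\alpha}(U_q)},\]
where $U_q$ is a ball of fixed small radius about $q$ in the metric rescaled by $1/r(q)$, and the H\"older norm refers to this metric.

On the two sheets of $\Sigma$ at $q_j$ put $\chi_j^\pm=\chi\langle\pm\partial_y,N\rangle$, and extend these functions by $G$-invariance. They equal $1$ at the contact point. Let $\beta=1-\kappa(r/\tau^{2/3})$, and let $\mathcal K$ be the space of invariant Jacobi fields on $\Sigma$. For $\mu=(\mu_j^\pm)\in\R^{2n+2}$ and $K\in\mathcal K$ we define a function on $M^p$ by
\[w(\mu,K)=\sum_{j,\pm}\mu_j^\pm\,\beta L_\Sigma\chi_j^\pm+(1-\chi)K.\]

\begin{Lem}\label{error}
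The function $E=2H_{M^p}-2H+w(d,0)$ satisfies $\|E\|_0\leq C\tau^{2/3}$.
\end{Lem}
\begin{proof}
It vanishes outside the charts. On $\{r\leq2\tau^{2/3}\}$, the mean curvature is bounded by (i), and so is $w(d,0)$. Hence $r|E|\leq C\tau^{2/3}$ there.

On $\{r\geq2\tau^{2/3}\}$, the surface is the graph of $h+v$, where $v=\chi(a-d)$. Let $\mathcal H(h)$ be twice the mean curvature of the graph of $h$. It depends smoothly on $(x,h,\nabla h)$ and affinely on $\nabla^2h$. Since $|v|\leq C\eta$ and $|\nabla^kv|\leq C(\eta+\tau r^{-k})$,
\[r\,|\mathcal H(h+v)-2H-\mathcal H'(h)v|\leq Cr(\eta+\tau/r)(\eta+\tau/r^2)\leq C\tau^{2/3}.\]
Moreover, $\mathcal H'(h)(d\chi)=d\,L_\Sigma\chi^\pm+O(\eta^2)$, and this term cancels against $w(d,0)$. Finally, the principal coefficients of $\mathcal H'(h)$ differ from those of the flat Laplacian by $O(r+\eta)$, and its other coefficients are bounded. The flat Laplacian of $a$ is $O(\tau^3r^{-4})$, so
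\[r\,|\mathcal H'(h)(\chi a)|\leq C\big(\tau^3r^{-3}+(r+\eta)\tau/r+\tau|\log\tau|\big)\leq C\tau^{2/3}.\]
The rescaled first derivatives satisfy the same estimates.
\end{proof}

\begin{Lem}\label{linear}
For small $\tau$ there is a linear map $f\mapsto(u,\mu,K)$, depending continuously on $p$, such that
\[Lu=f+w(\mu,K),\qquad\|u\|_2+|\mu|+|K|\leq C\|f\|_0.\]
\end{Lem}
\begin{proof}
Let $r_1<r_0/4$. We identify the part $\{r\leq4r_1\}$ of a neck with a piece of the catenoid, where $r=\tau_j\cosh s$ and
\[r^2L_{\rm cat}=\partial_s^2+\partial_\varphi^2+2\cosh^{-2}s.\]
We first solve $L_{\rm cat}u_1=f$ on this piece. The function $F=r^2f$ is bounded by $Cr\|f\|_0$. By the symmetry $\iota$, it has only even Fourier modes in $\varphi$. For the mode $0$ we take the solution with zero initial values at $s=0$,
\[\int_0^s\big(\tanh s-\tanh t+(s-t)\tanh s\tanh t\big)F(t)\,dt.\]
It is bounded by $Cr\|f\|_0$. For the remaining modes the Dirichlet problem is coercive. The $L^2$-norm $Y(s)$ of its solution over the circle at height $s$ satisfies
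\[Y''-2Y\geq-C\tau_j\cosh s\,\|f\|_0\]
where $Y>0$. Comparison with a multiple of $\cosh s$ gives $Y\leq Cr\|f\|_0$. By Schauder estimates, $u_2=\kappa(r/r_1)u_1$ satisfies $\|u_2\|_2\leq C\|f\|_0$, with $C$ independent of $r_1$.

The remainder $f_2=f-L_{\rm cat}u_2$ vanishes for $r\leq r_1$, so we may regard it as a function on $\Sigma$. There is a unique $K\in\mathcal K$ for which $f_2+(1-\chi)K$ is orthogonal to $\mathcal K$. We solve
\[L_\Sigma v=f_2+(1-\chi)K,\qquad\|v\|_{C^{2,\alpha}}+|K|\leq C(r_1)\|f\|_0.\]
Let $-\mu_j^\pm$ be the values of $v$ on the two sheets at $q_j$. The function $v_1=v+\sum\mu_j^\pm\chi_j^\pm$ is even near the contact points and vanishes at them. Hence it is $O(r^2)$. For $u=u_2+\beta v_1$ we get
\[Lu-f-w(\mu,K)=(L-L_{\rm cat})u_2+(L-L_\Sigma)(\beta v_1)+[L_\Sigma,\beta]v_1.\]
By (i) and (ii), the norm of the right hand side is at most
\[\big(Cr_1+C(r_1)\tau^{1/3}+C(r_1)\tau^{2/3}\big)\|f\|_0.\]
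We choose first $r_1$ and then $\tau$ so small that this is at most $\frac12\|f\|_0$. A Neumann series gives an exact solution operator.

For fixed $\tau$, pull everything back to one surface by a smooth family of equivariant diffeomorphisms. A solution operator at one value of $p$ extends continuously to nearby values, again by a Neumann series. Convex combinations of solution operators are solution operators, so a partition of unity in $p$ gives a continuous choice.
\end{proof}

\subsection{The closing conditions}
\begin{proof}[Proof of Theorem \ref{Glue}]
Let $H(u)$ be the mean curvature of the normal graph of $u$ over $M^p$, and write $2H(u)=2H_{M^p}+Lu+\mathcal Q(u)$. The rescaled surfaces have uniformly bounded geometry. Hence, for $u,u'$ of small norm,
\[\|\mathcal Q(u)-\mathcal Q(u')\|_0\leq C(\|u\|_2+\|u'\|_2)\|u-u'\|_2.\]
By Lemmas \ref{error} and \ref{linear} and the contraction principle, the equation $Lu=-E-\mathcal Q(u)+w(\mu,K)$ has a solution which is continuous in $p$. It satisfies
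\begin{equation}\label{solution}
2H(u)-2H=w(\mu-d,K),\qquad\|u\|_2+|\mu|+|K|\leq C\tau^{2/3}.
\end{equation}

Let $R$ be the Killing field which rotates the plane of $C$ with unit speed and fixes its orthogonal complement. Let $c_j$ be the image of the $j$-th waist in the graph of $u$, and consider the flux
\[\Phi_j=\int_{c_j}\langle R,\nu\rangle-2H\int_{\Delta_j}\langle R,\nu_j\rangle.\]
Here $\nu$ is the conormal, $\Delta_j$ is a disc of area $O(\tau^2)$ spanning $c_j$, and $\nu_j$ is its normal. Both vectors point in the direction of $C$. By \eqref{solution}, $\Phi_j=2\pi\tau_j(1+O(\tau^{2/3}))$. The first variation formula and the divergence theorem give
\begin{equation}\label{flux}
\Phi_j-\Phi_{j-1}=\int(2H(u)-2H)\langle R,N\rangle,
\end{equation}
where the integral is over the perturbed sphere between $c_{j-1}$ and $c_j$. The continuous map
\[p\mapsto\Big(d-\mu,\ \Big(\frac{\Phi_j-\Phi_{j-1}}{2\pi\tau}\Big)_{j=1}^n\Big)=p+O(\tau^{2/3})\]
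has a zero in the ball $|p|\leq\tau^{3/5}$, by Brouwer's theorem. We fix such a zero, so that $2H(u)-2H=(1-\chi)K$.

On $\partial D_j$, the $\iota$-invariant Jacobi fields are the multiples of $\langle R,N\rangle$. Thus \eqref{flux} forces $K=0$ on all the spheres $g\,\partial D_j$, if $\tau$ is small. By (c), $K=\langle Z,N\rangle$ on $\partial B_{H_0}$ for a Killing field $Z$ with $|Z|\leq C|K|$. The first variation formula on the whole closed surface gives
\[0=\int(2H(u)-2H)\langle Z,N\rangle=\int_\Sigma(1-\chi)K^2+o(1)|K|^2.\]
Hence $K=0$, and the graph $M_\tau$ of $u$ has constant mean curvature $H$.

It remains to see that $M_\tau$ is embedded. This is clear away from the necks and for $r\leq5\tau$. For $4\tau_j\leq r\leq r_0$, the two sheets of $M^p$ have bounded slope, and by \eqref{sep} they are at least $c(\tau+r^2)$ apart. They are displaced by at most
\[C\tau^{2/3}r\leq C\tau^{1/6}(\tau+r^2).\]
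So the graphs of $tu$, $0\leq t\leq1$, are all embedded. The statements on convergence follow from \eqref{solution} and elliptic regularity.
\end{proof}

\section{CMC embeddings with the same monodromy}
We write points of $S^3\subset\C^2$ as $(\cos t\,e^{i\theta},\sin t\,e^{i\varphi})$ and consider tori of revolution $t=t(\theta)$. Recall that the Euclidean unduloids of mean curvature $1$ are parametrized by $\delta\in(0,\frac14)$. Their period is the perimeter of the ellipse with semi-axes $\frac12$ and $\sqrt\delta$, and for $\delta\to\frac14$ they converge to the cylinder of radius $\frac12$.

\begin{Lem}\label{tori}
Fix an odd number $m$ and $\delta_0\in(0,\frac14)$. For every large $n$ there are an odd multiple $k$ of $m$ and a smooth family of embedded tori $T_H$ of constant mean curvature $H$, for $H$ near $H_0=\cot\frac{\pi}{2n+1}$, with the following properties.
\begin{enumerate}[(1)]
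\item The function $t(\theta)$ is even and has period $2\pi/k$. Its maximum $t_+=t(0)$ and its minimum $t_-=t(\pi/k)$ satisfy $t_++t_-=\rho(H)$.
\item As $n\to\infty$, the tori $T_{H_0}$ rescaled by $H_0$ converge to the unduloid with parameter $\delta_0$.
\item Every Jacobi field on $T_{H_0}$ is the normal component of a Killing field.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\psi$ be the angle between the profile curve and $\partial_\theta$. The flux of $\partial_\theta$ gives the first integral
\[\sin t\cos t\cos\psi-H\sin^2t=\delta/H.\]
For $\delta$ near $\delta_0$ and large $H$ we have $\cos\psi>0$, and $t$ oscillates between the two roots of
\[\sin t\,\sin(\rho-t)=(\delta/H)\sin\rho,\qquad\rho=\rho(H).\]
These roots have sum $\rho$. Let $\Theta(H,\delta)$ be the period in $\theta$. After rescaling by $H$, the differential equation of the profile depends analytically on $H^{-2}$, and at $H^{-2}=0$ it is that of the unduloids. So $H\Theta$ converges in $C^1$, as a function of $\delta$, to the Euclidean period $P(\delta)$, and $P'>0$. Choose odd multiples $k$ of $m$ with $2\pi H_0/k\to P(\delta_0)$. The implicit function theorem then solves $\Theta(H,\delta)=2\pi/k$, with $\partial_\delta\Theta\neq0$. This proves (1) and (2).

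For (3), decompose a Jacobi field into Fourier modes in $\varphi$. Each mode $l$ satisfies an ordinary differential equation $L_lu=0$ of second order. For $l=0$, one solution is $\langle\partial_\theta,N\rangle$. A second one comes from varying $\delta$. Over each period it changes by $\partial_\delta\Theta\,\langle\partial_\theta,N\rangle$, so it is not periodic.

The solutions with $l=\pm1$ form a space of real dimension at most $4$. It is filled by the four Killing fields which mix the two factors of $\C^2$. Indeed, no non-zero combination of them is tangent to the torus, because the torus is not homogeneous.

Finally, on the Euclidean unduloid $L_1\cos\psi=0$, since $\cos\psi\cos\varphi$ comes from a translation. Hence, for $|l|\geq2$ and large $n$,
\[H_0^{-2}L_l\cos\psi=o(1)-\frac{l^2-1}{H_0^2\sin^2t}\cos\psi<0,\]
where the term $o(1)$ is uniform along the profile and independent of $l$. By the maximum principle, $L_l$ has no periodic kernel.
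\end{proof}

\begin{The}\label{Main}
For every even $g\geq2$ there are a compact Riemann surface $M$ of genus $g$ and conformal embeddings $f_1,f_2\colon M\to S^3$ with the same constant mean curvature and the same Hopf differential, such that
\[\Tr^\lambda_{f_1}(c)=\Tr^\lambda_{f_2}(c)\]
for all $\lambda\in\C^*$ and all closed curves $c$, while the induced metrics are different. One can take $f_2=f_1\circ\sigma$ for a holomorphic involution $\sigma$ of $M$. For $g=2$, it is the hyperelliptic involution.
\end{The}
\begin{Rem}
The connections $\nabla^\lambda$ are irreducible for generic $\lambda$ \cite{He1}. Hence the two associated families are gauge equivalent for generic $\lambda$, which is the notion of equal monodromy used in \cite{He3,He4}. The maps $f_1$ and $f_2$ have the same image, but they do not differ by an isometry of $S^3$. Thus the ambiguity studied in \cite{He3} does occur among embeddings.
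\end{Rem}
\begin{proof}
Put $m=g-1$. Let $G$ be generated by complex conjugation $\iota$ and by the group $\Z_m$ of scalar $m$-th roots of unity. The half-turn $\iota$ fixes the circle $C=\{(\cos t,\sin t)\}$. Take $\delta_0$ close to $\frac14$ and $n$ large, and let $B_H$ be the solid torus about $\{t=0\}$ bounded by $T_H$. It is $G$-invariant because $m$ divides $k$.

Since $k$ is odd, $T_H$ has a bulge at $\theta=0$ and a waist at $\theta=\pi$. They are joined by the arc
\[\gamma_H=\{(\cos t,\sin t)\mid t_+\leq t\leq\pi-t_-\}\]
of length $\pi-\rho(H)$. So $\ell-2n\rho=\pi-(2n+1)\rho$, and (a) holds. Condition (c) is Lemma \ref{tori}(3).

We check (b). As $m$ is odd, the $m$ images of $C$ are disjoint, and they do not depend on $n$. So different strings are disjoint for large $n$. The balls $D_2,\dots,D_{n-1}$ have distance at least $2\rho>t_+$ from the core of the solid torus. A unit ball which touches the Euclidean cylinder from outside meets it in one point only, and there the sum of the second fundamental forms is positive definite. This persists for unduloids close to the cylinder. By Lemma \ref{tori}(2), it holds for $D_1$ and $D_n$ as well.

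Theorem \ref{Glue} now gives embedded CMC surfaces $M_\tau$, each a torus with $m$ handles. The quotient $M'_\tau=M_\tau/\Z_m$ is the torus $T'=T_{H_0}/\Z_m$ with one handle, attached at the images $P_+$ of the bulge point and $P_-$ of the waist point. It has genus $2$. By Proposition \ref{hyper}, it suffices to prove that its hyperelliptic involution $\sigma'_\tau$ is not an isometry for small $\tau$.

Suppose that it is an isometry along a sequence $\tau\to0$. By the Gauss equation, it preserves the set $\{|A|\geq\tau^{-1/2}\}$. This set contains the waists of all necks, and its maximal intrinsic distance from them tends to $0$. So $\sigma'_\tau$ maps points at a definite distance from the necks to such points. By the Arzel\`a--Ascoli theorem, a subsequence converges to an orientation preserving isometry of $\Sigma/\Z_m$ with the contact points removed.

All components of $\Sigma/\Z_m$ other than $T'$ are spheres. Therefore the limit restricts to an isometry of $T'$ which permutes $P_+$ and $P_-$. For large $n$ the Gauss curvature is positive at $P_+$ and negative at $P_-$, so both points are fixed. It follows that, for small $\tau$, the involution $\sigma'_\tau$ preserves the oriented homotopy class of a small circle about $P_+$. This circle does not separate $M'_\tau$, so its homology class is non-zero. But $\sigma'_\tau$ acts by $-1$ on homology, a contradiction.
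\end{proof}

\section{Knotted CMC surfaces}
We now regard $S^3$ as the unit sphere in $\{x\in\R^5\mid\sum x_i=0\}$. The group $G=A_5\times\{\pm1\}$ acts on it by rotations. Put $v_{ij}=(e_i-e_j)/\sqrt2$. Join $v_{ij}$ to $v_{kl}$ by the geodesic arc of length $\pi/2$ whenever $(i,j,k,l,m)$ is an odd permutation of $(1,\dots,5)$. This defines a $G$-invariant graph $\Gamma$ with $20$ vertices and $30$ edges.

An interior point $av_{ij}+bv_{kl}$ of an edge determines the edge. For $a\neq b$ this is evident, and for $a=b$ the only other candidate has the wrong parity. So $\Gamma$ is embedded. The neighbours of $v_{12}$ are $v_{43}$, $v_{54}$ and $v_{35}$. Their sum is zero, so the edges meet at angles $2\pi/3$. The permutation $(345)$ fixes $v_{12}$, and $(14)(23)$ reverses the edge from $v_{12}$ to $v_{43}$. These two permutations generate $A_5$, so $\Gamma$ is connected. Its regular neighbourhood has genus $11$.

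\begin{Lem}\label{group}
The group $\pi=\pi_1(S^3\setminus\Gamma)$ is not a non-trivial free product.
\end{Lem}
\begin{proof}
The complement $Y$ of the connected graph $\Gamma$ is aspherical \cite{P}. Let $\hat\pi$ be the group of all lifts of elements of $A_5$ to its universal covering $\tilde Y$. It contains $\pi$ with finite index. We first find generators for it.

The spherical tetrahedron $T=\{x_1\geq\dots\geq x_5\}$ is a strict fundamental domain for $S_5$. A point of $\Gamma$ in $T$ has the form $(a,b,0,-b,-a)$. Since $(1,5,2,4,3)$ is even, $\Gamma$ meets $T$ only in the two points with $b=0$ and $a=b$. They lie in the interiors of the opposite edges $\{x_2=x_3=x_4\}$ and $\{x_1=x_2,\,x_4=x_5\}$. The other four edges form a quadrilateral. In cyclic order, they are fixed pointwise by
\[(345),\qquad(12)(34),\qquad(123),\qquad(23)(45).\]
The stabilizer in $A_5$ of each vertex of $T$ is generated by the two adjacent elements of this list.

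The set $T\setminus\Gamma$ is simply connected, and we choose a lift $\tilde T\subset\tilde Y$ of it. Let $g_1,\dots,g_4\in\hat\pi$ be the lifts of the four permutations which fix the corresponding edges of $\tilde T$. Point stabilizers in $\hat\pi$ map isomorphically to those in $A_5$. Thus each $\langle g_i,g_{i+1}\rangle$, with indices modulo $4$, is finite and is the stabilizer of a vertex of $\tilde T$.

We claim that the $g_i$ generate $\hat\pi$. An image of $T$ under an odd permutation meets $\Gamma$ in one geodesic chord. The complement of this chord deformation retracts to the boundary of the tetrahedron with two points removed. Hence $Y$ deformation retracts to $A_5\cdot(T\setminus\Gamma)$, and $\hat\pi\cdot\tilde T$ is connected. Therefore $\hat\pi$ is generated by the elements $g$ with $g\tilde T\cap\tilde T\neq\emptyset$. As $T$ is a strict fundamental domain, such an element fixes a point of $\tilde T$. If $g\neq1$, this point lies on an edge, and $g$ fixes a vertex of $\tilde T$. This proves the claim.

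Next, $\langle g_1,g_3\rangle$ and $\langle g_2,g_4\rangle$ are infinite. Indeed, the images of $g_1g_3$ and $g_2g_4$ in $A_5$ are $5$-cycles. If one of the two groups were finite, it would contain an element of order $5$. This element has a fixed point in the contractible manifold $\tilde Y$, by Smith theory. Its image in $A_5$ would be a $5$-cycle with a fixed point in $S^3$, which is impossible.

Suppose that $\pi$ is a non-trivial free product. Then $\pi$ and $\hat\pi$ have more than one end. By Stallings' theorem \cite{St}, $\hat\pi$ acts on a tree without inversions, with finite edge stabilizers and with no global fixed vertex. Let $F_i$ be the subtree fixed by $g_i$. Finite groups fix a vertex, so $F_i\cap F_{i+1}\neq\emptyset$. If $F_1$ and $F_3$ are disjoint, the shortest path between them lies in both $F_2$ and $F_4$. After shifting the indices, we may therefore assume $F_1\cap F_3\neq\emptyset$. This intersection is a single vertex, since $\langle g_1,g_3\rangle$ is infinite. Three pairwise intersecting subtrees have a common vertex, so this vertex lies in $F_2$ and in $F_4$. It is then fixed by $\hat\pi$, a contradiction.
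\end{proof}

\begin{The}\label{Knot}
There are compact embedded CMC surfaces of genus $11$ in $S^3$ which are incompressible in the domain on their concave side. In particular, they are not Heegaard surfaces, and they are not isotopic to any embedded minimal surface. Their mean curvature can be taken arbitrarily close to $\cot\frac{\pi}{8(n+1)}$, for any sufficiently large $n$.
\end{The}
\begin{Rem}
Consequently, no deformation through embedded surfaces connects these examples to a minimal surface. This applies in particular to flows of CMC surfaces which preserve embeddedness.
\end{Rem}
\begin{proof}
Let $B_H$ be the union of the balls of radius $\rho(H)$ about the $20$ vertices and the $30$ edge midpoints of $\Gamma$. The element $\iota=-(12)(34)$ of $G$ is the half-turn about the great circle $C$ through $v_{12}$ and $v_{43}$. Let $\gamma_H$ be the part of the half-edge from $v_{12}$ to the midpoint of this edge which lies between the two balls. Its length is $\pi/4-2\rho(H)$, so (a) holds with $\rho(H_0)=\pi/(8(n+1))$.

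The group $G$ is transitive on the $60$ half-edges, with stabilizer $\langle\iota\rangle$. Two half-edges are disjoint or meet at an angle $2\pi/3$ or $\pi$. Hence (b) holds for large $n$.

The Jacobi fields on a round sphere correspond to the tangent vectors of $S^3$ at its centre. At both ends of the half-edge, a tangent vector fixed by $\iota$ is tangent to $C$. This direction is not fixed by $(345)$ at the vertex, nor by $(14)(23)$ at the midpoint. So $\partial B_{H_0}$ has no non-zero invariant Jacobi field, and (c) holds.

Theorem \ref{Glue} gives embedded CMC surfaces which are isotopic to the boundary of a regular neighbourhood of $\Gamma$. Their concave side $X$ has fundamental group $\pi$. If $\partial X$ were compressible in $X$, the loop theorem would give an essential embedded disc. Every component obtained by cutting $X$ along it has a boundary component of positive genus, and hence a non-trivial fundamental group. So $\pi$ would be a non-trivial free product, contrary to Lemma \ref{group}. Thus $\partial X$ is incompressible, and $X$ is not a handlebody. By Lawson's theorem \cite{L}, a compact embedded minimal surface in $S^3$ bounds a handlebody on each side, which proves the statement on isotopy.
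\end{proof}

\end{document}
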